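\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M^{3\times3}}
\newcommand{\Mskew}{\mathbb M^{3\times3}_{\mathrm{skew}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nh}{\nabla_{\!h}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\xp}{x_\perp}
\newcommand{\LL}{\mathcal L}
\newcommand{\JJ}{\mathcal J}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of convergence of equilibria of rods]
{A short proof of the convergence of equilibria of thin elastic rods
under physical growth conditions}
\author{Claude}
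\date{Autonomous unpublished manuscript}

\subjclass[2020]{74K10, 74B20, 74G10}
\keywords{Nonlinear elasticity, dimension reduction, rods, stationary points,
virtual work}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Davoli and Mora on the convergence of
equilibria of thin nonlinearly elastic rods whose energy density blows up under
total compression. The equilibrium equation is tested with one family of vector
fields, which move the slices of the deformed rod rigidly up to a small
corrector. The leading part of their gradient is exactly skew-symmetric and does
no work. As a result, a single passage to the limit gives all the limit
equations in the constrained linear, von K\'arm\'an, and linear regimes.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Result}

Rod theories are meant to describe three-dimensional elastic bodies with a small
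cross-section. For energy minimizers this has been justified by
$\Gamma$-convergence. For other equilibria one has to pass to the limit in an
equation, which is delicate if the energy density becomes infinite under total
compression. Davoli and Mora \cite{DM} solved this problem for a clamped rod of
thickness $h$ under normal loads of order $h^\alpha$, for every $\alpha>2$. The
purpose of this note is to give a simpler proof of their theorem, under the same
assumptions. Apart from textbook facts, the proof uses only the rigidity estimate
of Friesecke, James, and M\"uller \cite{FJM}.

\medskip

We begin with the variational setting. Let $L>0$, and let $S\subset\R^2$ be a
bounded Lipschitz domain of unit area, placed so that
\begin{equation}\label{centre}
\int_S x_2\,dx_2dx_3=\int_S x_3\,dx_2dx_3=\int_S x_2x_3\,dx_2dx_3=0 .
\end{equation}
After the rod $(0,L)\times hS$ is rescaled to $\Omega:=(0,L)\times S$, the energy
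of a deformation $y\in W^{1,2}(\Omega,\R^3)$ under the load $h^\alpha f$ reads
$$
\JJ^h(y):=\int_\Omega W(\nh y)\,dx-h^\alpha\int_\Omega f\cdot y\,dx,
\qquad
\nh y:=\Big(\partial_1y\,\Big|\,\frac{\partial_2y}{h}\,\Big|\,
\frac{\partial_3y}{h}\Big).
$$
Here $f=f_2e_2+f_3e_3$ with $f_2,f_3\in L^2(0,L)$. One end of the rod is clamped:
\begin{equation}\label{clamp}
y(0,x_2,x_3)=(0,hx_2,hx_3)\quad\text{for }(x_2,x_3)\in S .
\end{equation}
Denoting by $\M_+$ the matrices with positive determinant, we make the following
assumptions on the density $W:\M\to[0,+\infty]$:
\begin{itemize}
\item[(H1)] $W\in C^1(\M_+)$;
\item[(H2)] $W=+\infty$ outside $\M_+$, and $W(F)\to+\infty$ as $\det F\to0^+$;
\item[(H3)] $W(RF)=W(F)$ whenever $R\in SO(3)$;
\item[(H4)] $W$ vanishes on $SO(3)$;
\item[(H5)] $W\geq c\,\dist^2(\cdot,SO(3))$ for some $c>0$;
\item[(H6)] $W$ is $C^2$ near $SO(3)$.
\end{itemize}
For $\alpha>2$ the behaviour of a family of deformations $y^h$ is described by
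the averaged displacements and the twist
\begin{gather}
u^h:=\frac{1}{\max\{h^{\alpha-1},h^{2(\alpha-2)}\}}\int_S(y^h_1-x_1)\,dx_2dx_3,
\label{defu}\\
v^h_k:=\frac1{h^{\alpha-2}}\int_S y^h_k\,dx_2dx_3\quad(k=2,3),
\label{defv}\\
w^h:=\frac1{\mu(S)\,h^{\alpha-1}}\int_S(x_2y^h_3-x_3y^h_2)\,dx_2dx_3,
\label{defw}
\end{gather}
where $0<h<1$ and $\mu(S):=\int_S(x_2^2+x_3^2)\,dx_2dx_3$. In these variables
$h^{2-2\alpha}\JJ^h$ has a $\Gamma$-limit $\JJ_\alpha$, found by Mora and
M\"uller \cite{MM04} and Scardia \cite{S} and recalled in
Section~\ref{sec:prel}. It is a linear theory with a constraint for
$2<\alpha<3$, a theory of von K\'arm\'an type for $\alpha=3$, and the linear
theory for $\alpha>3$.

\medskip

Convergence of equilibria was first proved for strips, rods, and plates in
\cite{MMS,MM08,MP}, and later for inhomogeneous rods in \cite{BPV,P}. These works
assume that $DW$ grows at most linearly, which rules out (H2). Under (H2) it is
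not known whether minimizers solve the usual Euler--Lagrange equation. Ball
\cite[Theorem~2.4]{B} showed, however, that they solve the equation obtained from
the variations $y+t\,\phi\circ y$, provided that
\begin{itemize}
\item[(H7)] $|DW(F)F^T|\leq k(W(F)+1)$ on $\M_+$ for some $k>0$.
\end{itemize}
This leads to the following notion, in which $C^1_b$ is the space of bounded
$C^1$ maps with bounded gradient.

\begin{defin}\label{def:stat}
A deformation $y\in W^{1,2}(\Omega,\R^3)$ satisfying \eqref{clamp} is a
\emph{stationary point} of $\JJ^h$ if
\begin{equation}\label{EL}
\int_\Omega DW(\nh y)(\nh y)^T:(\nabla\phi\circ y)\,dx
=h^\alpha\int_\Omega f\cdot(\phi\circ y)\,dx
\end{equation}
for all $\phi\in C^1_b(\R^3,\R^3)$ that vanish on $\{0\}\times hS$.
\end{defin}

Mora and Scardia \cite{MS} proved convergence of such stationary points for
plates with $\alpha\geq3$. The result for rods is \cite[Theorem~1.2]{DM}.

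\begin{teo}[Davoli--Mora]\label{main}
Let $\alpha>2$, let $f_2,f_3\in L^2(0,L)$, and let (H1)--(H7) hold. Suppose that
$y^h$ are stationary points of $\JJ^h$ with
\begin{equation}\label{energy}
\int_\Omega W(\nh y^h)\,dx\leq Ch^{2\alpha-2}.
\end{equation}
Then $y^h\to x_1e_1$ in $W^{1,2}(\Omega,\R^3)$ as $h\to0$. Along a subsequence,
\begin{equation}\label{conv}
u^h\wto u,\qquad v^h_k\to v_k\ \ (k=2,3),\qquad w^h\wto w
\qquad\text{in }W^{1,2}(0,L),
\end{equation}
where $v_2,v_3\in W^{2,2}(0,L)$ and $(u,v_2,v_3,w)$ is a stationary point of
$\JJ_\alpha$, and in fact a minimizer.
\end{teo}

To our knowledge, the only previous proof is that of \cite{DM}, where the limit
equations are extracted one at a time from the moments of the stress. The test
functions used there are built on approximate inverses of $y^h$, given for
$\alpha<3$ by an iteration whose length is unbounded as $\alpha\to2$. They are
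truncated at an $h$-dependent level, matched to a second truncation of the
strain. They also produce terms with a factor $1/h$, which have to be removed by
means of further test functions.

Three observations make these constructions unnecessary. First, the axis of the
deformed rod is close to a $C^1$ graph, which can be straightened by an exact
diffeomorphism of $\R^3$ (Lemma~\ref{lem:chart}). Second, in these coordinates
there is an explicit test field, \eqref{test}, whose gradient is a skew-symmetric
matrix plus $h$ times a prescribed strain, up to a small relative error. Since
the stress in \eqref{EL} is symmetric, no singular term appears. Third, one
cut-off independent of $h$ makes this field admissible. All the limit equations
then follow from one identity, \eqref{virtual}, and the value of $\alpha$ matters
only in the formula for $u$.

Several ingredients come from earlier work. The idea of letting the test
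functions follow the deformed axis is due to Davoli and Mora. The splitting of
the stress into a part bounded in $L^2$ and a part small in $L^1$ is due to Mora
and Scardia; Lemma~\ref{lem:stress} is a pointwise form of it. The decomposition
in Proposition~\ref{prop:dec} is of a known type, see \cite{MM08,BG,P}, and the
compactness in Proposition~\ref{prop:comp} goes back to \cite{MM04,S}; we prove
both. Finally, on a straight axis \eqref{test} reduces to the Bernoulli--Navier
displacement with warping that is classical in linear rod theory \cite{TV}.

\section{Preliminary Results}\label{sec:prel}

In this section we describe the limit functionals, collect the facts we need
about the stress and about deformations of small energy, and introduce
coordinates adapted to the deformed rod. Throughout,
$$
\eps:=h^{\alpha-2},\qquad \xp:=(0,x_2,x_3),
$$
so that $\eps\to0$ and the bound in \eqref{energy} is $C(\eps h)^2$. We always
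take $h$ small, and $C$ denotes constants independent of $h$. A bar denotes the
average over $S$, and a prime the derivative in $x_1$.

Let $\LL:=D^2W(\Id)$ and $Q_3(F):=\LL F:F$. The constant $\mathbb E\geq0$ and the
quadratic form $Q_1$ on $\Mskew$ are given by
$$
\mathbb E:=\min_{a,b\in\R^3}Q_3(e_1|a|b),\qquad
Q_1(F):=\min_{b\in W^{1,2}(S,\R^3)}\int_S
Q_3(F\xp\,|\,\partial_2b\,|\,\partial_3b)\,dx_2dx_3 .
$$
Consider $u,w\in W^{1,2}(0,L)$ and $v_2,v_3\in W^{2,2}(0,L)$ with
$u(0)=w(0)=v_k(0)=v_k'(0)=0$, and set
\begin{equation}\label{As}
A:=\begin{pmatrix}0&-v_2'&-v_3'\\ v_2'&0&-w\\ v_3'&w&0\end{pmatrix},
\qquad
s:=\begin{cases}
u'+\frac12\big[(v_2')^2+(v_3')^2\big]&\text{if }\alpha\leq3,\\[2pt]
u'&\text{if }\alpha>3.
\end{cases}
\end{equation}
The map $(v_2,v_3,w)\mapsto A$ is a linear bijection onto
$$
\mathcal S:=\{B\in W^{1,2}((0,L),\Mskew):\ B(0)=0\},
$$
and $(0,v_2,v_3)=v_A$, where $v_B(x_1):=\int_0^{x_1}Be_1\,dt$. The limit
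functional is
\begin{equation}\label{J}
\begin{gathered}
\JJ_\alpha(u,v_2,v_3,w):=\frac12\int_0^L\mathbb E\,s^2\,dx_1+\mathcal I(A),\\
\mathcal I(A):=\int_0^L\Big(\frac12Q_1(A')-f\cdot v_A\Big)\,dx_1 .
\end{gathered}
\end{equation}
For $2<\alpha<3$ it is restricted by the constraint $s=0$, which determines $u$
and leaves $A$ as the free variable. A stationary point of $\JJ_\alpha$ is a point
where the first variation in the free variables vanishes.

\begin{oss}\label{rem:min}
If $s=0$ and $A$ minimizes $\mathcal I$ on $\mathcal S$, then $(u,v_2,v_3,w)$
minimizes $\JJ_\alpha$. It is then a stationary point, because $\JJ_\alpha$ is a
polynomial in the free variables. These are the two properties we shall prove.
\end{oss}

We turn to the stress $T(F):=DW(F)F^T$, defined for $F\in\M_+$.

\begin{lem}\label{lem:stress}
Assume (H1)--(H7).
\begin{itemize}
\item[(i)] $T(F)$ is symmetric, and $T(RF)=RT(F)R^T$ for $R\in SO(3)$.
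\item[(ii)] For $X\in\M$ the matrix $\LL X$ is symmetric, $\LL X=\LL\sym X$, and
$Q_3(X)\geq2c\,|\sym X|^2$.
\item[(iii)] For each $\delta>0$ there is $C_\delta$ such that, whenever
$\Id+X\in\M_+$,
$$
|T(\Id+X)-\LL X|\leq\delta|X|+C_\delta\big(W(\Id+X)+|X|^2\big).
$$
\end{itemize}
\end{lem}

\begin{proof}
Differentiating (H3) in $R$ and in $F$ gives (i). Since $DW(\Id)=0$, we have
$T(\Id+X)=\LL X+o(|X|)$ as $X\to0$. Hence $\LL$ has symmetric values and, being
self-adjoint, it vanishes on $\Mskew$. The bound on $Q_3$ follows by expanding
(H5) at $\Id$ in symmetric directions. The expansion of $T$ also gives (iii) for
$|X|\leq r$, with some $r=r(\delta)>0$. For $|X|>r$ the left-hand side of (iii)
is at most $kW(\Id+X)+k+C|X|$ by (H7), and $k+C|X|\leq C_\delta|X|^2$.
\end{proof}

The one result we quote is \cite[Theorem~3.1]{FJM}.

\begin{teo}[Friesecke--James--M\"uller]\label{rigidity}
For every bounded Lipschitz domain $U\subset\R^3$ there is a constant $C(U)$,
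invariant under translations and dilations of $U$, such that each
$y\in W^{1,2}(U,\R^3)$ admits $R\in SO(3)$ with
$$
\|\nabla y-R\|_{L^2(U)}\leq C(U)\,\|\dist(\nabla y,SO(3))\|_{L^2(U)} .
$$
\end{teo}

In the rest of this section $(y^h)$ is any family satisfying \eqref{clamp} and
\eqref{energy}.

\begin{prop}\label{prop:dec}
There are Lipschitz maps $R^h:\R\to SO(3)$, equal to $\Id$ on $(-\infty,0]$ and
constant on $[L,+\infty)$, and maps $\rho^h\in W^{1,2}(\Omega,\R^3)$ vanishing on
$\{0\}\times S$, such that
\begin{equation}\label{dec}
y^h=c^h(x_1)+hR^h(x_1)\xp+\eps h\rho^h,
\qquad c^h(x_1):=\int_0^{x_1}R^he_1\,dt,
\end{equation}
and, with $A^h:=(R^h-\Id)/\eps$,
\begin{equation}\label{bounds}
\|A^h\|_{W^{1,2}(0,L)}+\|\rho^h\|_{L^2(\Omega)}+\|\nh\rho^h\|_{L^2(\Omega)}
\leq C .
\end{equation}
In particular, $|R^h-\Id|\leq C\eps$ on $\R$.
\end{prop}

\begin{proof}
Extend $y^h$ by $(x_1,hx_2,hx_3)$ for $x_1<0$, which is possible by
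\eqref{clamp}. Choose an integer $n$ with $\ell:=L/n\in(h/2,h]$, and let
$I_j:=(j\ell-2h,j\ell)$ for $j=0,\dots,n$. The sets $I_j\times hS$ are translates
of dilates of $(0,2)\times S$, and no point lies in more than four of them. By
Theorem~\ref{rigidity}, (H5), and \eqref{energy}, there are rotations $R_j$, with
$R_0=\Id$, such that
$$
d_j:=\int_{I_j\times S}|\nh y^h-R_j|^2\,dx
\quad\text{satisfy}\quad \sum_{j=0}^nd_j\leq C(\eps h)^2 .
$$
Since $I_{j-1}\cap I_j$ has length at least $h$, we have
$h|R_j-R_{j-1}|^2\leq2(d_{j-1}+d_j)$. On $[(j-1)\ell,j\ell]$ let $R^h$ run at
constant speed along a shortest geodesic of $SO(3)$ from $R_{j-1}$ to $R_j$. On
this interval $|R^h-R_j|+h|(R^h)'|\leq C|R_j-R_{j-1}|$. Squaring, integrating,
and summing over $j$, we get
\begin{equation}\label{rot}
\|\nh y^h-R^h\|_{L^2(\Omega)}+h\|(R^h)'\|_{L^2(0,L)}\leq C\eps h .
\end{equation}
As $A^h(0)=0$, this bounds $A^h$ in $W^{1,2}(0,L)$. Extend $R^h$ to $\R$ by
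constants and define $\rho^h$ by \eqref{dec}. Then $\rho^h=0$ on $\{0\}\times S$,
and
\begin{equation}\label{grad}
\frac{\nh y^h-R^h}{\eps h}=(A^h)'\xp\otimes e_1+\nh\rho^h .
\end{equation}
The bounds on $\rho^h$ follow from \eqref{rot} and the Poincar\'e inequality.
\end{proof}

We define the strain $G^h$ by $\nh y^h=R^h(\Id+\eps hG^h)$.

\begin{prop}\label{prop:comp}
We have $y^h\to x_1e_1$ in $W^{1,2}(\Omega,\R^3)$. Along a subsequence,
\eqref{conv} holds with a limit in the domain of $\JJ_\alpha$, and
\begin{equation}\label{G}
G^h\wto G=(A'\xp+\rho'\,|\,\partial_2\beta\,|\,\partial_3\beta)
\quad\text{in }L^2(\Omega,\M)
\end{equation}
for some $\rho\in W^{1,2}((0,L),\R^3)$ and
$\beta\in L^2((0,L),W^{1,2}(S,\R^3))$. Here $A$ is the matrix in \eqref{As}.
Moreover, $s=\rho_1'$ if $\alpha\geq3$, and $s=0$ if $\alpha<3$.
\end{prop}

\begin{proof}
The first claim is immediate from \eqref{dec} and \eqref{bounds}. By
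\eqref{bounds} and the Poincar\'e inequality on $S$, along a subsequence
\begin{gather*}
A^h\wto A\ \text{ in }W^{1,2}(0,L)\text{ and uniformly},\qquad
\rho^h\wto\rho\ \text{ in }W^{1,2}(\Omega),\\
(\rho^h-\overline{\rho^h})/h\wto\beta\ \text{ in }L^2((0,L),W^{1,2}(S)),
\end{gather*}
and $\rho$ depends only on $x_1$. Since $R^h\to\Id$ uniformly, \eqref{grad} gives
\eqref{G}. The orthogonality of $R^h$ reads $A^h+(A^h)^T=-\eps(A^h)^TA^h$. Hence
$A\in\mathcal S$ and $A^h_{11}=-\frac\eps2|A^he_1|^2$.

Now insert \eqref{dec} into \eqref{defu}--\eqref{defw} and use \eqref{centre}.
With $m:=\max\{h,\eps\}$ we find
\begin{gather*}
(u^h)'=\frac hm\,\big(\overline{\rho^h_1}\big)'-\frac{\eps}{2m}|A^he_1|^2,
\qquad (v^h_k)'=A^h_{k1}+h\big(\overline{\rho^h_k}\big)',\\
w^h=\frac1{\mu(S)}\int_S(A^h\xp+\rho^h)\cdot(0,-x_3,x_2)\,dx_2dx_3,
\end{gather*}
and $u^h(0)=v^h_k(0)=0$. This proves \eqref{conv}, with $v_k'=A_{k1}$ and
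$w=A_{32}$, so that $A$ is as in \eqref{As}. Finally, the pair $(h/m,\eps/m)$
tends to $(0,1)$, $(1,1)$, or $(1,0)$ according as $\alpha<3$, $\alpha=3$, or
$\alpha>3$. This gives the formula for $s$.
\end{proof}

The last lemma of this section provides the coordinates in which the test
functions will be written.

\begin{lem}\label{lem:chart}
For small $h$ the map
$$
\Phi^h(x):=c^h(x_1)+h\xp,\qquad x\in\R^3,
$$
is a $C^1$ diffeomorphism of $\R^3$ whose inverse is $(2/h)$-Lipschitz. The
matrix $M^h:=\nh\Phi^h=(R^he_1|e_2|e_3)$ satisfies $|M^h-\Id|\leq C\eps$ on
$\R^3$. Moreover, setting $z^h:=(\Phi^h)^{-1}\circ y^h$, we have
\begin{equation}\label{close}
\|y^h-\Phi^h\|_{L^2(\Omega)}\leq C\eps h,\qquad
\|z^h-x\|_{L^2(\Omega)}\leq C\eps .
\end{equation}
\end{lem}

\begin{proof}
The map $\Phi^h$ is $x\mapsto(x_1,hx_2,hx_3)$ followed by
$z\mapsto z+(c^h(z_1)-z_1e_1)$. The second map differs from the identity by a
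$C^1$ map with Lipschitz constant at most $C\eps\leq\frac12$, so it is a
diffeomorphism with $2$-Lipschitz inverse. The bound on $M^h$ follows from that
on $R^h$. By \eqref{dec} we have $y^h-\Phi^h=\eps h(A^h\xp+\rho^h)$, and
$|z^h-x|\leq\frac2h|y^h-\Phi^h|$. Thus \eqref{bounds} gives \eqref{close}.
\end{proof}

\section{Proof of the Main Result}

We work along the subsequence of Proposition~\ref{prop:comp}. By
Remark~\ref{rem:min}, it remains to show that $s=0$ and that $A$ minimizes
$\mathcal I$. Both facts will follow from the principle of virtual work
\begin{equation}\label{virtual}
\int_\Omega\LL G:H\,dx=\int_0^Lf\cdot v_B\,dx_1,
\qquad H:=(B'\xp+g\,|\,\partial_2\eta\,|\,\partial_3\eta),
\end{equation}
which we claim for all $B\in\mathcal S$, $g\in L^2((0,L),\R^3)$, and
$\eta\in L^2((0,L),W^{1,2}(S,\R^3))$.

\begin{proof}[Proof of Theorem~\ref{main}]
Steps 1--3 establish \eqref{virtual}, and Step 4 draws the conclusion. By
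density, it is enough to prove \eqref{virtual} for
$$
B\in C^\infty_c(\R,\Mskew)\text{ with }B(0)=0,\quad
g\in C^\infty_c(\R,\R^3),\quad
\eta\in C^\infty_c(\{x_1>0\},\R^3).
$$
We fix such $B$, $g$, $\eta$, regard $\eta$ and $H$ as functions on $\R^3$, and
allow constants to depend on them.

\medskip
\noindent\textbf{Step 1.} \textit{The test field}
\smallskip

\noindent
Define $\psi^h\in C^1(\R^3,\R^3)$ by
\begin{equation}\label{test}
\psi^h(\Phi^h(x)):=\int_0^{x_1}\big(BR^he_1+hg\big)\,dt+hB(x_1)\xp+h^2\eta(x).
\end{equation}
When $g$ and $\eta$ vanish, this field turns each slice, and the tangent $R^he_1$
to the axis, by the same infinitesimal rotation $B$. Since
$\Phi^h(0,x_2,x_3)=(0,hx_2,hx_3)$, we have $\psi^h=0$ on the plane
$\{0\}\times\R^2$. Applying $\nh$ to \eqref{test} gives
$$
(\nabla\psi^h\circ\Phi^h)\,M^h=BM^h+hH+h^2\partial_1\eta\otimes e_1 ,
$$
that is,
\begin{equation}\label{key}
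\nabla\psi^h\circ\Phi^h=B+hK^h,\qquad
K^h:=(H+h\,\partial_1\eta\otimes e_1)(M^h)^{-1}.
\end{equation}

We record two consequences. First, $|K^h(x)|\leq C(1+|x|)$, and
$h|x|\leq2|\Phi^h(x)|$ by Lemma~\ref{lem:chart}. Hence
\begin{equation}\label{growth}
|\nabla\psi^h(z)|\leq C(1+|z|)\quad\text{for all }z\in\R^3 .
\end{equation}
Second, let $x\in\Omega$ and $z\in\R^3$. Writing
$$
B'(z_1)z_\perp-B'(x_1)\xp=B'(z_1)(z_\perp-\xp)+(B'(z_1)-B'(x_1))\xp,
$$
we see that $|H(z)-H(x)|\leq C|z-x|$, and so
$|K^h(z)-H(x)|\leq C(|z-x|+h+\eps)$. Since $B$ is skew-symmetric, \eqref{key} and
\eqref{close} yield
\begin{equation}\label{strain}
\frac1h\sym(\nabla\psi^h\circ y^h)=\sym(K^h\circ z^h)\to\sym H
\quad\text{in }L^2(\Omega,\M).
\end{equation}

\medskip
\noindent\textbf{Step 2.} \textit{A fixed cut-off}
\smallskip

\noindent
Fix $\chi\in C^\infty_c(\R^3)$ equal to $1$ on $\{|z|\leq L+3\}$, and set
$$
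\phi^h:=\chi\psi^h,\qquad H^h:=\frac1h\sym(\nabla\phi^h\circ y^h).
$$
Then $\phi^h$ is admissible in \eqref{EL}, and
$\|\nabla\phi^h\|_{L^\infty}\leq C$ by \eqref{growth} and $\psi^h(0)=0$. We claim
that
\begin{equation}\label{three}
\|H^h\|_{L^\infty}\leq\frac Ch,\qquad
H^h\to\sym H\ \text{ in }L^2(\Omega),\qquad
\phi^h\circ y^h\to v_B\ \text{ in }L^2(\Omega).
\end{equation}
The first property is clear. Let $N_h:=\{x\in\Omega:|y^h-\Phi^h|>1\}$. Since
$|\Phi^h|\leq L+1$ on $\Omega$, we have $|y^h|\leq L+2$ on $\Omega\setminus N_h$,
and there $H^h$ coincides with the left-hand side of \eqref{strain}. By
\eqref{close} and the Chebyshev inequality, $|N_h|\leq C(\eps h)^2$. Therefore
$$
\|H^h-\sym H\|_{L^2(N_h)}\leq\frac Ch|N_h|^{1/2}\leq C\eps\to0,
$$
which proves the second property. For the third, note that
$|\phi^h\circ y^h-\phi^h\circ\Phi^h|\leq C|y^h-\Phi^h|$, and that
$\phi^h\circ\Phi^h\to v_B$ uniformly on $\Omega$ by \eqref{test}.

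\medskip
\noindent\textbf{Step 3.} \textit{Passage to the limit}
\smallskip

\noindent
By (H2) and \eqref{energy}, $\nh y^h\in\M_+$ a.e.\ in $\Omega$. Take
$\phi=\phi^h$ in \eqref{EL} and divide by $h^\alpha=\eps h^2$. By
Lemma~\ref{lem:stress}(i) the equation becomes
\begin{equation}\label{ELh}
\int_\Omega E^h:(R^h)^TH^hR^h\,dx=\int_\Omega f\cdot(\phi^h\circ y^h)\,dx,
\qquad E^h:=\frac{T(\Id+\eps hG^h)}{\eps h}.
\end{equation}
Lemma~\ref{lem:stress}(iii) and (H3) give, for every $\delta>0$,
$$
|E^h-\LL G^h|\leq\delta|G^h|
+C_\delta\,\eps h\Big(\frac{W(\nh y^h)}{(\eps h)^2}+|G^h|^2\Big).
$$
The term in parentheses is bounded in $L^1(\Omega)$ by \eqref{energy} and
\eqref{G}. Hence, by \eqref{three},
$$
\int_\Omega|E^h-\LL G^h|\,|H^h|\,dx
\leq\delta\|G^h\|_{L^2}\|H^h\|_{L^2}+CC_\delta\,\eps h\|H^h\|_{L^\infty}
\leq C\delta+CC_\delta\,\eps .
$$
Letting $h\to0$ and then $\delta\to0$, we see that $E^h$ can be replaced by
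$\LL G^h$ in \eqref{ELh} with an error that tends to zero. Now
$\LL G^h\wto\LL G$ weakly in $L^2$, while $(R^h)^TH^hR^h\to\sym H$ and
$\phi^h\circ y^h\to v_B$ strongly in $L^2$. Since $\LL G$ is symmetric, the limit
of \eqref{ELh} is \eqref{virtual}.

\medskip
\noindent\textbf{Step 4.} \textit{Minimality of the limit}
\smallskip

\noindent
In \eqref{virtual} choose $B=0$, $g=\overline Ge_1$, and $\eta=\overline G\xp$,
so that $H=\overline G$. We obtain $\int_0^LQ_3(\overline G)\,dx_1=0$, whence
$\sym\overline G=0$ by Lemma~\ref{lem:stress}(ii). By \eqref{G} and
\eqref{centre}, $\overline Ge_1=\rho'$. Thus $\rho_1'=0$, and $s=0$ for every
$\alpha>2$ by Proposition~\ref{prop:comp}. Moreover,
$$
E:=\LL G=\LL G_0,\qquad
G_0:=G-\overline G=(A'\xp\,|\,\partial_2\beta_0\,|\,\partial_3\beta_0),
$$
where $\beta_0:=\beta-\overline G\xp$.

Next choose $B=0$, $g=0$, and $\eta=\theta(x_1)b(x_2,x_3)$, with
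$\theta\in L^2(0,L)$ and $b$ in a countable dense subset of $W^{1,2}(S,\R^3)$. It
follows that, for a.e.\ $x_1$,
\begin{equation}\label{cell}
\int_SE:(0\,|\,\partial_2b\,|\,\partial_3b)\,dx_2dx_3=0
\quad\text{for all }b\in W^{1,2}(S,\R^3).
\end{equation}
Fix such an $x_1$ and $F\in\Mskew$. Since $Q_3\geq0$, we have
$Q_3(X)\geq Q_3(G_0)+2E:(X-G_0)$ for every matrix $X$. Take
$X=((A'+F)\xp\,|\,\partial_2b\,|\,\partial_3b)$, integrate over $S$, and apply
\eqref{cell} to $b-\beta_0$. Minimizing over $b$ and using
$\int_SQ_3(G_0)\,dx_2dx_3\geq Q_1(A')$, we get
$$
Q_1(A'+F)\geq Q_1(A')+2\int_SEe_1\cdot F\xp\,dx_2dx_3 .
$$
Finally, let $B\in\mathcal S$, put $F=B'(x_1)$, and integrate in $x_1$. By
\eqref{virtual} with $g=0$ and $\eta=0$,
$$
\mathcal I(A+B)-\mathcal I(A)\geq
\int_\Omega Ee_1\cdot B'\xp\,dx-\int_0^Lf\cdot v_B\,dx_1=0 .
$$
So $A$ minimizes $\mathcal I$ on $\mathcal S$, and the theorem follows from
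Remark~\ref{rem:min}.
\end{proof}

\begin{oss}
The moment equations of \cite{DM} are the components of \eqref{virtual} with
$g=0$ and $\eta=0$. Indeed, let $E^{(k)}:=\overline{x_kE}$, and let
$B\in\mathcal S$ correspond to $(\varphi_2,\varphi_3,\omega)$ as in \eqref{As}.
Then $B'\xp=(-x_2\varphi_2''-x_3\varphi_3'',\,-x_3\omega',\,x_2\omega')$, and
\eqref{virtual} splits into
$$
\int_0^L\big(E^{(k)}_{11}\varphi_k''+f_k\varphi_k\big)\,dx_1=0\quad(k=2,3),
\qquad
\int_0^L\big(E^{(2)}_{13}-E^{(3)}_{12}\big)\,\omega'\,dx_1=0 .
$$
These are the bending and torsion identities derived in Steps 6 and 7 of the
proof in \cite{DM}.
\end{oss}

\begin{thebibliography}{99}

\bibitem{B} J.M. Ball, Some open problems in elasticity, in \emph{Geometry,
Mechanics, and Dynamics}, Springer, New York, 2002, 3--59.

\bibitem{BG} D. Blanchard, G. Griso, Decomposition of deformations of thin rods.
Application to nonlinear elasticity, \emph{Anal. Appl.} \textbf{7} (2009),
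21--71; arXiv:1109.2394.

\bibitem{BPV} M. Bukal, M. Pawelczyk, I. Vel\v ci\'c, Derivation of homogenized
Euler--Lagrange equations for von K\'arm\'an rod, arXiv:1607.01813.

\bibitem{DM} E. Davoli, M.G. Mora, Convergence of equilibria of thin elastic rods
under physical growth conditions for the energy density, \emph{Proc. Roy. Soc.
Edinburgh Sect. A} \textbf{142} (2012), 501--524; arXiv:1010.0492.

\bibitem{FJM} G. Friesecke, R.D. James, S. M\"uller, A theorem on geometric
rigidity and the derivation of nonlinear plate theory from three-dimensional
elasticity, \emph{Comm. Pure Appl. Math.} \textbf{55} (2002), 1461--1506.

\bibitem{MM04} M.G. Mora, S. M\"uller, A nonlinear model for inextensible rods as
a low energy $\Gamma$-limit of three-dimensional nonlinear elasticity,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{21} (2004),
271--293.

\bibitem{MM08} M.G. Mora, S. M\"uller, Convergence of equilibria of
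three-dimensional thin elastic beams, \emph{Proc. Roy. Soc. Edinburgh Sect. A}
\textbf{138} (2008), 873--896.

\bibitem{MMS} M.G. Mora, S. M\"uller, M.G. Schultz, Convergence of equilibria of
planar thin elastic beams, \emph{Indiana Univ. Math. J.} \textbf{56} (2007),
2413--2438.

\bibitem{MS} M.G. Mora, L. Scardia, Convergence of equilibria of thin elastic
plates under physical growth conditions for the energy density,
\emph{J. Differential Equations} \textbf{252} (2012), 35--55.

\bibitem{MP} S. M\"uller, M.R. Pakzad, Convergence of equilibria of thin elastic
plates: the von K\'arm\'an case, \emph{Comm. Partial Differential Equations}
\textbf{33} (2008), 1018--1032.

\bibitem{P} M. Pawelczyk, Convergence of equilibria for bending-torsion models of
rods with inhomogeneities, arXiv:1707.04521.

\bibitem{S} L. Scardia, Asymptotic models for curved rods derived from nonlinear
elasticity by $\Gamma$-convergence, \emph{Proc. Roy. Soc. Edinburgh Sect. A}
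\textbf{139} (2009), 1037--1070.

\bibitem{TV} L. Trabucho, J.M. Via\~no, Mathematical modelling of rods, in
\emph{Handbook of Numerical Analysis}, Vol.~IV, North-Holland, Amsterdam, 1996,
487--974.

\end{thebibliography}

\end{document}
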